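\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}[equation]{Proposition}
\newtheorem{corol}[equation]{Corollary}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mul}{\mathrm{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\YD}{Yetter--Drinfel'd }

\title[The Lyndon word factorization of graded Hopf algebras]{A short proof of the
Lyndon word factorization of graded Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gra\~na and Heckenberger showed that a connected graded braided Hopf algebra, generated in
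degree one by a direct sum of \YD modules, is an ordered tensor product of subquotients indexed
by Lyndon words, and that these subquotients are braided Hopf algebras. We give a short proof.
It needs no commutation rules for iterated brackets, and it describes the factors without
brackets.
\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about pointed Hopf algebras comes from their associated graded objects.
Let $H$ be a Hopf algebra with a Hopf algebra filtration such that
$\mathcal F_m\mathcal F_n=\mathcal F_{m+n}$, and put $H_0=\mathcal F_0$. By the work of Radford
\cite{Rad} and Majid \cite{Maj}, $\gr H$ is a smash product $R\#H_0$, where $R$ is a connected
graded braided Hopf algebra generated by its component $V$ of degree one. When $V$ is a direct
sum of \YD modules, Gra\~na and Heckenberger \cite{GH} decompose $R$ as an ordered tensor product
of subquotients, one for each Lyndon word, and show that each of them is a braided Hopf algebra
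mapping onto a Nichols algebra. We give a new proof of both results, in their original
generality. They are Theorems~\ref{th:fact} and~\ref{th:hopf} below.

The model for these results is the PBW theorem of Kharchenko \cite{Kh}, which covers diagonal
braidings. Ufer \cite{Uf} extended it to triangular braidings. More recently Kharchenko's
calculus of brackets has been adapted to connected Hopf algebras and to coideal subalgebras
\cite{ZSL,LZ,Zh}, with trivial or diagonal braiding. For general \YD modules the factorization
has been used in the study of root systems of Nichols algebras \cite{HS}, but we know of no
proof other than the one in \cite{GH}.

That proof first establishes rules for reordering products of brackets, by means of a braided
Jacobi identity and nested inductions \cite[Lemmas~2.12, 2.14, 2.16]{GH}. These rules are used to
compute the coproduct of a bracket. Finally the coproduct of a minimal relation among ordered
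products is analyzed, with the help of a comparison of words in the alphabet of Lyndon words
\cite[Lemmas~2.6--2.8]{GH}.

Our proof uses neither the reordering rules nor the alphabet of Lyndon words. For a Lyndon word
$u$ we compute modulo the right ideal $J_u$ of $R$ spanned by the words greater than
$uuu\cdots$. A short induction shows that the brackets attached to $u$ are primitive modulo
$J_u\ot R$ (Proposition~\ref{pr:key}). This lets us split off one factor at a time, and it gives
the independence of ordered products even when their first factor is an arbitrary, unordered,
polynomial in larger brackets. Ordered products span $R$ by a leading word argument. Comparing
the two statements identifies the factors with those of \cite{GH}. The only combinatorial results
we quote are the two classical facts in Proposition~\ref{pr:lyn}.

Several ingredients come from earlier work. The use of leading words, including
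Lemma~\ref{lm:lead}, is standard; see \cite{Lo,LR,Kh,Le,GH}. Proposition~\ref{pr:key} is a weak
form of the coproduct formulas of \cite{Kh} and \cite[Prop.~3.6]{GH}, and it rests on the same
cancellation. Proving independence from the top component of a coaction is an argument familiar
from Milnor and Moore \cite{MM}. Baumann \cite[\S2]{Ba} uses truncated coproducts and their
extremal components in a similar way, to factorize ordinary graded bialgebras according to
slopes. What we add is that the weak formula can be proved without reordering, and that it
implies the whole theorem.

We work over an arbitrary field $\kk$. As in \cite{GH}, where the brackets involve its inverse,
the antipode of $H_0$ is taken to be bijective. Let $\cC$ be the category of left \YD modules over
$H_0$, and $c$ its braiding. Products, coproducts and counits are written $\mul$, $\Delta$ and
$\varepsilon$. Gradings are by nonnegative integers, $X(n)$ is the component of degree $n$ of $X$,
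$X^+=\bigoplus_{n>0}X(n)$, and $\eta(X,t)=\sum_n\dim X(n)\,t^n$. A graded algebra $X$ is
\emph{connected} if $X(0)=\kk1$, and then $\varepsilon$ is the projection onto $X(0)$. The tensor
product of two algebras in $\cC$ carries the braided product. Thus
\begin{equation}\label{eq:br}
 (1\ot y)(x\ot1)=c(y\ot x),\qquad (X\ot Y)(X'\ot Y')\subseteq XX'\ot YY'
\end{equation}
for elements $x,y$ and subobjects $X,X',Y,Y'$ of the respective factors.

Two general facts can be settled before any words appear. Both are of a well known kind
\cite{MM}; see \cite{HSa} for more general decompositions. The second is needed only for the last
assertion of Theorem~\ref{th:hopf}.

\begin{propo}\label{pr:inj}
Let $B,N$ be connected graded algebras in $\cC$, and let $\rho:B\to N\ot B$ be a morphism of graded
algebras in $\cC$ such that $p=(\id\ot\varepsilon)\rho:B\to N$ is surjective. Put
$K=\{x\in B\mid\rho(x)=1\ot x\}$, and let $C$ be a graded linear complement of $\ker p$ in $B$.
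Then $\mul:K\ot C\to B$ is injective.
\end{propo}

\begin{proof}
Let $\rho_j$ be the component of $\rho$ in $N(j)\ot B$. If $y\in C(n)$, then $\rho_n(y)=p(y)\ot1$
and $\rho_j(y)=0$ for $j>n$. If moreover $x\in K$, then $\rho(xy)=(1\ot x)\rho(y)$. By
\eqref{eq:br}, every $\xi\in K\ot C(n)$ therefore satisfies
\begin{equation}\label{eq:top}
 \rho_n(\mul\xi)=c(\id\ot p)(\xi),\qquad \rho_j(\mul\xi)=0\quad\text{for }j>n.
\end{equation}
Since $K$ is a subobject of $B$, the map $c(\id\ot p)$ is a bijection from $K\ot C(n)$ to
$N(n)\ot K$. Hence if $\xi=\xi_0+\dots+\xi_n$ with $\xi_j\in K\ot C(j)$ and $\xi_n\ne0$, then
$\rho_n(\mul\xi)\ne0$.
\end{proof}

\begin{propo}\label{pr:div}
Let $p:B\to N$ be a surjective morphism of connected graded Hopf algebras in $\cC$. Then
$B\simeq K\ot N$ as graded vector spaces, for some graded subspace $K$ of $B$.
\end{propo}

\begin{proof}
Apply Proposition~\ref{pr:inj} to $\rho=(p\ot\id)\Delta$. It remains to show that $B=KC$. Let
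$x\in B$ with $\rho_j(x)=0$ for $j>n$, and write $\rho_n(x)=\sum a_i\ot x_i$ with linearly
independent $a_i\in N(n)$. The components in $N(n)\ot N\ot B$ of the equation
$(\id\ot\rho)\rho(x)=(\Delta\ot\id)\rho(x)$ give $\sum a_i\ot\rho(x_i)=\sum a_i\ot1\ot x_i$. So
$\rho_n(x)\in N(n)\ot K$. By \eqref{eq:top} we can subtract an element of $KC$ from $x$ to achieve
$\rho_j(x)=0$ for $j\ge n$. As $\rho$ is injective, induction on $n$ gives $x\in KC$.
\end{proof}

\section{Lyndon words and their right ideals}

Fix a finite totally ordered alphabet $A$. The length of a word $t$ is $|t|$. Finite and
infinite words are ordered lexicographically: a proper prefix of a word is smaller than that
word, and otherwise the first differing letter decides. The only infinite words we use are the
powers $u^\infty=uuu\cdots$, and ``word'' by itself means a finite, possibly empty, word. A
\emph{Lyndon word} is a nonempty word which is smaller than all its nonempty proper suffixes. Let
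$L$ be the set of Lyndon words.

\begin{propo}[{\cite[Prop.~5.1.3, Thm.~5.1.5]{Lo}}]\label{pr:lyn}\
\begin{enumerate}
\item If $u\in L$, $|u|\ge2$, and $u=vw$, where $w$ is the longest proper suffix of $u$ lying in
$L$, then $v\in L$.
\item Every word is a product of a nonincreasing sequence of Lyndon words.
\end{enumerate}
\end{propo}

The factorization in (1) is the \emph{Shirshov decomposition} of $u$.

\begin{lemma}\label{lm:words}
Let $u\in L$ and let $s,t$ be words.
\begin{enumerate}
\item If $t>u^\infty$, then $ts>u^\infty$ and $ut>u^\infty$.
\item If $s$ is a prefix of $u^\infty$ and $|t|\le|s|$, then $t>u^\infty$ if and only if $t>s$.
\item If $w\in L$ and $w>u$, then $w>u^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from the definition of the order. For (3), write $w=u^kt$, where
$k\ge0$ and $u$ is not a prefix of $t$. All nonempty suffixes of $w$ are $\ge w>u$. So $u$ is not
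a suffix of $w$, the word $t$ is nonempty, and $t>u$. Since $u$ is not a prefix of $t$, this gives
$t>u^\infty$, and (1) applies.
\end{proof}

From now on $R$ is a connected graded Hopf algebra in $\cC$, generated by
$$
 V=R(1)=\bigoplus_{a\in A}V_a,
$$
where the $V_a$ are subobjects. For a word $t=a_1\cdots a_n$ put
$V_t=V_{a_1}\cdots V_{a_n}\subseteq R(n)$, with $V_\emptyset=\kk1$, and
$$
 F_t=\sum_{|s|=|t|,\ s\ge t}V_s,\qquad F_{>t}=\sum_{|s|=|t|,\ s>t}V_s.
$$
These sums need not be direct. We say that a subspace $X$ of $R$ \emph{represents} $t$ if
$X+F_{>t}=F_t$.

\begin{defin}\label{df:br}
The spaces of \emph{brackets} $V_{[u]}\subseteq R(|u|)$, for $u\in L$, are defined by
$V_{[a]}=V_a$ for $a\in A$, and by
$$
 V_{[u]}=\mul(\id-c^{-1})(V_{[v]}\ot V_{[w]})
$$
if $u=vw$ is the Shirshov decomposition.
\end{defin}

Each $V_{[u]}$ is a subobject of $R$. In \cite{GH} this recursion is carried out in the tensor
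algebra $TV$ and the result is projected to $R$. That gives the same spaces, because the
projection is a morphism of algebras in $\cC$.

\begin{lemma}\label{lm:lead}\
\begin{enumerate}
\item If $X$ represents $s$ and $Y$ represents $t$, then $XY$ represents $st$.
\item $V_{[u]}$ represents $u$, for every $u\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $F_{>s}F_t+F_sF_{>t}\subseteq F_{>st}$. So $XY$, $F_sF_t$ and $V_sV_t=V_{st}$ all
agree modulo $F_{>st}$.

(2) This is clear for letters. Let $u=vw$ be the Shirshov decomposition. By induction and (1),
$V_{[v]}V_{[w]}$ represents $u$. The other term of the bracket lies in
$V_{[w]}V_{[v]}\subseteq F_{wv}$, and $F_{wv}\subseteq F_{>u}$ because $wv>w>u$.
\end{proof}

\begin{defin}\label{df:J}
For $u\in L$ put
$$
 J_u=\sum_{t>u^\infty}V_t,\qquad P_u=J_u+\sum_{k\ge0}V_{u^k},\qquad G_u=P_u/J_u,
$$
and let $p_u:P_u\to G_u$ be the quotient map.
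\end{defin}

By Lemma~\ref{lm:words}(1), $J_u$ is a right ideal of $R$ and $V_uJ_u\subseteq J_u$. Hence $P_u$
is a subalgebra of $R$, $J_u$ is a two-sided ideal of $P_u$, and $G_u$ is a connected graded
algebra in $\cC$. Lemma~\ref{lm:words}(2) shows that
\begin{equation}\label{eq:G}
 G_u=\bigoplus_{k\ge0}F_{u^k}/F_{>u^k}.
\end{equation}
By Lemma~\ref{lm:lead}(2) we have $V_{[u]}\subseteq P_u$, and $G_u$ is generated by
$p_u(V_u)=p_u(V_{[u]})$. Finally, Lemma~\ref{lm:words}(3) gives
\begin{equation}\label{eq:mono}
 V_{[w]}\subseteq F_w\subseteq J_u\quad\text{and}\quad J_w\subseteq J_u
 \qquad\text{for }w\in L,\ w>u.
\end{equation}

We come to the only computation with the coproduct of $R$. For $x\in R^+$ write
$\Delta'(x)=\Delta(x)-x\ot1-1\ot x$.

\begin{propo}\label{pr:key}
$\Delta'(V_{[u]})\subseteq J_u\ot R$ for all $u\in L$.
\end{propo}

\begin{proof}
We use induction on $|u|$. Elements of $V$ are primitive, which settles the case of a letter. Let
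$u=vw$ be the Shirshov decomposition, and put
$$
 Y=V_{[v]},\quad Z=V_{[w]},\quad
 Y'=\sum_{|t|<|v|,\ t>v}V_t,\quad Z'=\sum_{|t|<|w|,\ t>w}V_t.
$$
The left tensor factors of $\Delta'(R(n))$ have degree less than $n$. So the induction hypothesis
gives $\Delta'(Y)\subseteq Y'\ot R$ and $\Delta'(Z)\subseteq Z'\ot R$.

The four spaces $Z$, $Z'$, $Y'$ and $YZ'$ lie in $J_u$. For $Z$ and $Z'$ this holds because
$w>u^\infty$, by Lemma~\ref{lm:words}(3). For $Y'$ apply Lemma~\ref{lm:words}(2) to the prefix $v$
of $u^\infty$. The space $YZ'\subseteq F_vZ'$ involves only words greater than $vw=u$ and shorter
than $u$, so Lemma~\ref{lm:words}(2) applies to the prefix $u$.

Let $y\in Y$ and $z\in Z$, and expand $\Delta(y)\Delta(z)$ and $\Delta(z)\Delta(y)$. By
\eqref{eq:br}, the terms containing $\Delta'(y)$ or $\Delta'(z)$ lie in
$$
 (Y'R+YZ'+Z')\ot R\qquad\text{and}\qquad(Z'R+ZY'+Y')\ot R,
$$
respectively. As $J_u$ is a right ideal, they lie in $J_u\ot R$. The other terms of the first
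product are
$$
 (y\ot1+1\ot y)(z\ot1+1\ot z)=yz\ot1+1\ot yz+(\id+c)(y\ot z),
$$
and likewise for the second. Thus $\Delta'\mul\equiv\id+c$ modulo $J_u\ot R$, both on $Y\ot Z$ and
on $Z\ot Y$. For $\xi\in Y\ot Z$ we conclude that
$$
 \Delta'\mul(\xi-c^{-1}\xi)\equiv(\id+c)(\xi-c^{-1}\xi)=c\xi-c^{-1}\xi,
$$
and the right hand side belongs to $Z\ot Y\subseteq J_u\ot R$.
\end{proof}

\section{Hopf algebras generated by a direct sum of \YD modules}

We keep the hypotheses on $R$ and recall the subquotients of Gra\~na and Heckenberger.

\begin{defin}
For $u\in L$, let $B_u$ and $B_{>u}$ be the unital subalgebras of $R$ generated by the spaces
$V_{[w]}$, $w\in L$, with $w\ge u$ and with $w>u$, respectively. Let $I_u$ be the ideal of $B_u$
generated by the $V_{[w]}$ with $w>u$, and put $R_u=B_u/I_u$.
\end{defin}

In \cite{GH}, $B_u$ and $I_u$ are called $\mathcal V_{[\ge u]}$ and $\mathcal I_{[\ge u]}$.
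By \eqref{eq:mono} and the sentence preceding it,
$$
 B_u\subseteq P_u,\qquad p_u(B_u)=G_u,\qquad I_u\subseteq B_u\cap J_u.
$$
By Proposition~\ref{pr:key} and \eqref{eq:mono}, $\Delta$ maps the generators of $B_u$, and hence
all of $B_u$, into the subalgebra $P_u\ot R$ of $R\ot R$. So $\rho_u=(p_u\ot\id)\Delta$ is defined
on $B_u$, and
\begin{equation}\label{eq:rho}
 \rho_u(x)=p_u(x)\ot1+1\ot x\qquad\text{for }x\in V_{[w]},\ w\ge u.
\end{equation}
It follows that $\rho_u$ is a morphism $B_u\to G_u\ot B_u$ of graded algebras in $\cC$. It
satisfies $(\id\ot\varepsilon)\rho_u=p_u|_{B_u}$, and $\rho_u(x)=1\ot x$ for all $x\in B_{>u}$.

\begin{theor}\label{th:fact}\
\begin{enumerate}
\item For every $u\in L$ one has $I_u=B_u\cap J_u$. Thus $p_u$ induces an isomorphism
$R_u\simeq G_u$ of graded algebras in $\cC$.
\item For each $u\in L$ let $\iota_u:R_u^+\to B_u^+$ be any graded linear section of the quotient
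map. Then the map
\begin{align*}
 \phi:\bigoplus_{r\ge1}\ \bigoplus_{u_1>\dots>u_r}R_{u_1}^+\ot\cdots\ot R_{u_r}^+
 &\longrightarrow R^+,\\
 x_1\ot\cdots\ot x_r&\longmapsto\iota_{u_1}(x_1)\cdots\iota_{u_r}(x_r),
\end{align*}
where the $u_i$ run through $L$, is an isomorphism of graded vector spaces.
\end{enumerate}
\end{theor}

Part (2) contains \cite[Thm.~3.12]{GH}, where the sections are obtained by lifting to $TV$ and
projecting back to $R$. Both parts will follow from the next lemma. Note that the first tensor
factor in its part (1) is the whole algebra $B_{u_1}$.

\begin{lemma}\label{lm:main}
For each $u\in L$ let $C_u$ be a graded linear complement of $B_u\cap J_u$ in $B_u$. Let
$u_1>\dots>u_r$ be Lyndon words.
\begin{enumerate}
\item The multiplication map $B_{u_1}\ot C_{u_2}\ot\cdots\ot C_{u_r}\to R$ is injective.
\item If all Lyndon words of length at most $n$ occur among the $u_i$, then
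$R(n)\subseteq C_{u_1}\cdots C_{u_r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{pr:inj}, applied to $\rho_u$, the multiplication $B_{>u}\ot C_u\to B_u$ is
injective for every $u\in L$. Since $B_{u_{i-1}}\subseteq B_{>u_i}$, each of the maps
$B_{u_{i-1}}\ot C_{u_i}\to B_{u_i}$ is injective. Apply them in turn for $i=2,\dots,r$.

(2) As $p_u(C_u)=G_u$, the space $C_u(k|u|)$ represents $u^k$ for all $k\ge0$, by \eqref{eq:G}.
By Proposition~\ref{pr:lyn}(2), every word $t$ of length $n$ has the form
$u_1^{k_1}\cdots u_r^{k_r}$ with $k_i\ge0$. Lemma~\ref{lm:lead}(1) now gives
$F_t\subseteq C_{u_1}\cdots C_{u_r}+F_{>t}$. The claim follows by descending induction on the
finitely many words $t$ of length $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fact}]
(1) Choose complements as in the lemma; each of them contains $1$. Let $x\in B_u(n)$. Take Lyndon
words $u_1>\dots>u_r$ which include $u$, say $u=u_j$, and all Lyndon words of length at most $n$.
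Put
$$
 E=C_{u_1}\cdots C_{u_j}\subseteq B_u,\qquad D=C_{u_{j+1}}\ot\cdots\ot C_{u_r},
$$
with $D=\kk$ if $j=r$. The multiplication $B_u\ot D\to R$ is injective by Lemma~\ref{lm:main}(1).
It sends $x\ot1\ot\cdots\ot1$ to $x$, and by Lemma~\ref{lm:main}(2) it also sends some element of
$E\ot D$ to $x$. These two tensors coincide, so
\begin{equation}\label{eq:str}
 x\in C_{u_1}\cdots C_{u_j}\subseteq B_{>u}C_u\subseteq C_u+I_u.
\end{equation}
Thus $B_u=C_u+I_u$. Since $I_u\subseteq J_u$ and $C_u\cap J_u=0$, we get $B_u\cap J_u=I_u$.

(2) By (1), we may take $C_u=\kk1\oplus\iota_u(R_u^+)$ in the lemma. Fix $n\ge1$, and let
$u_1>\dots>u_r$ be the Lyndon words of length at most $n$. Longer words do not contribute to the
domain of $\phi$ in degree $n$. So in this degree the sections identify $\phi$ with the
multiplication $(C_{u_1}\ot\cdots\ot C_{u_r})(n)\to R(n)$, which is bijective by the lemma.
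\end{proof}

\begin{corol}
If $\dim V<\infty$, then $\eta(R,t)=\prod_{u\in L}\eta(R_u,t)$.\qed
\end{corol}

The map $\rho_u$ also provides the Hopf algebra structure of the factors, which is the subject of
\cite[Thm.~3.19]{GH}. Recall that the Nichols algebra $\cB(U)$ of $U\in\cC$ is the quotient of the
braided Hopf algebra $TU$, in which $U$ is primitive, by the largest graded Hopf ideal contained
in $\bigoplus_{n\ge2}U^{\ot n}$; see \cite[\S2]{AS}.

\begin{theor}\label{th:hopf}
Let $u\in L$ and $U=V_{[u]}/(V_{[u]}\cap I_u)$. With the grading inherited from $R$, the algebra
$R_u$ is a $|u|\mathbb Z$-graded Hopf algebra in $\cC$; equivalently, $R_u\#H_0$ is a
$|u|\mathbb Z$-graded Hopf algebra. Moreover, $R_u$ is generated by $U$ and projects onto $\cB(U)$.
If $\dim U<\infty$, then the coefficients of the power series
$$
 \eta(R_u,t)\,/\,\eta(\cB(U),t^{|u|})
$$
are nonnegative integers.
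\end{theor}

\begin{proof}
By its definition, $R_u$ is generated by $U=R_u(|u|)$. Identify $R_u$ with $G_u$. By
\eqref{eq:rho}, the morphism of graded algebras $(\id\ot p_u)\rho_u:B_u\to R_u\ot R_u$ sends each
generator $x$ to $p_u(x)\ot1+1\ot p_u(x)$. It therefore vanishes on $I_u$, and induces a morphism
of graded algebras $R_u\to R_u\ot R_u$ in $\cC$ for which $U$ is primitive. Coassociativity and the
counit axiom hold on $U$, hence on $R_u$. Being a connected graded bialgebra, $R_u$ has an antipode.

Divide the degrees in $R_u$ by $|u|$. The kernel of $TU\to R_u$ is then a graded Hopf ideal in
degrees at least $2$, so there is a surjective morphism $R_u\to\cB(U)$ of graded Hopf algebras in
$\cC$. Proposition~\ref{pr:div} applied to it shows that the quotient of Hilbert series is itself
a Hilbert series.
\end{proof}

\begin{remar}
The coproduct just constructed is the one in \cite{GH}. Indeed, the generating space $U$ has the
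least positive degree in $R_u$, so it is primitive for any graded Hopf algebra structure.
\end{remar}

\begin{remar}
One can choose each $C_w$ inside the subalgebra generated by $V_{[w]}$. Then \eqref{eq:str} says
that any product of brackets attached to Lyndon words $\ge u$ is a sum of nonincreasing products
of such brackets. For $R=TV$ this is the reordering rule \cite[Lemma~2.16]{GH}, which is thus a
consequence of the proof.
\end{remar}

\begin{remar}
Of the Shirshov decomposition $u=vw$ we used only that $v$ and $w$ are Lyndon words. The theorems
therefore hold for any choice of such factorizations in Definition~\ref{df:br}. All choices give
the same factors, namely
$$
 R_u\simeq\bigoplus_{k\ge0}F_{u^k}/F_{>u^k}.
$$
On the other hand, the argument does use that the $V_a$ are subobjects. It does not address the
problem, raised in \cite{GH}, of a common generalization with Ufer's theorem.
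\end{remar}

\end{document}
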